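# Sharp Bohr–Sommerfeld rules for Hölder potentials, uniformly to the bottom of the well

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal remainder in the Bohr–Sommerfeld rule for a single-well potential of Hölder regularity $s$. For $s\ge2$ the remainder for the $n$-th eigenvalue is $O(h^{s/2}(n+1)^{-(s+2)/6})$, uniformly from the ground state up to any fixed energy. Away from the bottom it is $O(h^{(2s+1)/3})$ for every $s>1$. A logarithm must be added exactly when $s\in\{5/2,11/2,\dots\}$. In particular, the classical $O(h^2)$ rule holds for the whole class away from the bottom if and only if $s>5/2$, and uniformly if and only if $s\ge4$. For smooth potentials, all eigenvalues are given exactly by one smooth function of $(n+\frac12)h$ and $h^2$.

## 1. Introduction

Let $H=-h^2\partial_x^2+V$ on $L^2(\mathbb R)$. We assume:

**(H)** $V\in C^1(\mathbb R)$, $V(0)=0$, $V(x)\to\infty$ as $|x|\to\infty$, and $V'(x)/x$ lies between two positive constants on each bounded subset of $\mathbb R\setminus\{0\}$.

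For $V\in C^2$ this describes a confining single well with a nondegenerate minimum. Let $E_n(h)=E_n(h;V)$, $n\ge0$, be the eigenvalues in increasing order, and put
$$J(E)=\frac1\pi\int\sqrt{(E-V)_+}\,dx,\qquad \mathcal D_n(h)=J(E_n(h))-(n+\tfrac12)h .$$

### Previous results

* Kristiansen and Szmolyan [KS, Theorems 1.3–1.5] treat $V\in C^\infty$ under a growth condition and cover all bounded eigenvalues in three regimes. For $E_n\asymp1$ they prove $\mathcal D_n=h^{5/3}\bar J(nh,h^{1/3},(-1)^n)$ with $\bar J$ smooth. They leave open whether this smoothness statement is optimal.
* Yafaev [Y] proves $\mathcal D_n=O(h^2)$ away from the bottom, for $V\in C^2$ that is $C^3$ near the turning points.
* Dong, Miller and Young [DMY] prove the rule with error $O(h^2)$ uniformly down to the bottom, for $V\in C^5$.
* For $V\in C^\infty$, microlocal methods give the rule to all orders, modulo $O(h^\infty)$, also near the minimum [HR, Sj, CdV, CV]. See [VN] for a recent survey.

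I know of no earlier sharp remainder estimate on the Hölder scale.

### New results

Write $s=m+\alpha$ with $m$ an integer and $0<\alpha\le1$. Let $\mathcal C^s=C^{m,\alpha}$, and let $[U]_s$ be the $\alpha$-Hölder seminorm of $U^{(m)}$. Thus $\mathcal C^4=C^{3,1}$.

Let $J_0=J,J_1,J_2,\dots$ be Dunham's higher-order actions [D]. In §2 we recall their definition and check that $J_k$ makes sense when $s>3k-\frac12$. Put
$$\mathcal J_N(E,h;V)=\sum_{k<N}h^{2k}J_k(E;V).$$

**Theorem 1.** *Let $s>1$ and let $V\in\mathcal C^s_{\rm loc}$ satisfy (H). Put $N=\lceil(2s+1)/6\rceil$. Let $\Theta_n=\log(n+2)$ if $s=3N-\frac12$, and $\Theta_n=1$ otherwise. Fix $0\le E_-<E_+<\infty$, with $E_->0$ if $s<2$. Then, for all small $h$ and all $n$ with $E_n(h)\in[E_-,E_+]$, the remainder*
$$\mathcal R_n(h):=\mathcal J_N(E_n(h),h;V)-(n+\tfrac12)h$$
*satisfies*
$$|\mathcal R_n(h)|\le C\,h^{s/2}(n+1)^{-(s+2)/6}\,\Theta_n. \tag{1.1}$$
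*For the leading-order rule:*

1. *If $E_->0$, then $\mathcal D_n$ is $O(h^{(2s+1)/3})$ for $1<s<\frac52$, is $O(h^2\log\frac1h)$ for $s=\frac52$, and is $O(h^2)$ for $s>\frac52$.*
2. *If $E_-=0$ and $2\le s\le4$, then $\mathcal D_n=O(h^{s/2})$.*

So the error $h^{5/3}$ of [KS] needs only $C^{1,1}$, and the uniform error $h^2$ of [DMY] needs only $C^{3,1}$. No condition on derivatives at infinity is required.

The next theorem shows that the exponents and thresholds cannot be improved. Since $E_n(h)$ increases continuously from $0$ to $\infty$, the equation $E_n(h)=E$ determines $h$.

**Theorem 2.** *Let $s>1$.*

*(a) Let $V=x^2+(x-1)_+^s$ and $E_n(h)=1$. Then $\mathcal R_n(h)=\mathcal D_n(h)\ge c\,h^{(2s+1)/3}$ for all $n$.*

*(b) Let $s\ge2$, let $(n_j)$ be any sequence of indices, and let $\mathcal E_j\downarrow0$. After passing to a subsequence, there is $V\in\mathcal C^s_{\rm loc}$ satisfying (H) such that, when $E_{n_j}(h_j)=\mathcal E_j$, both $\mathcal R_{n_j}(h_j)$ and $\mathcal D_{n_j}(h_j)$ are at least $c\,h_j^{s/2}(n_j+1)^{-(s+2)/6}$.*

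*(c) Let $s=3N-\frac12$. There are $V\in\mathcal C^s_{\rm loc}$ satisfying (H) and $\gamma\neq0$ such that $\mathcal R_n(h)=\gamma h^{2N}\log\frac1h+O(h^{2N})$ when $E_n(h)=1$ and $n\to\infty$.*

For smooth potentials we replace the three regimes of [KS] by one exact formula.

**Theorem 3.** *Let $V\in C^\infty$ satisfy (H). There is $F\in C^\infty([0,\infty)^2)$ with $F(\cdot,0)=J^{-1}$ such that*
$$E_n(h)=F\big((n+\tfrac12)h,\;h^2\big)\qquad\text{for all }n\ge0,\ h>0 .$$
*Hence $\mathcal D_n=h^2G((n+\frac12)h,h^2)$ with $G$ smooth.*

Thus neither fractional powers of $h$ nor the parity of $n$ are needed. Theorems 1 and 2 are the main contribution. Theorem 3 adds a short interpolation argument to the all-order rule.

### Method

We deform $V$ to the harmonic oscillator and follow $E_n$ using the Hellmann–Feynman formula and hypervirial identities. This combination is classical in formal perturbation theory [SD]. Identity (2.3) below is of Gelfand–Dickey type [GD]. Smoothing at an $h$-dependent scale is familiar from Weyl laws with rough coefficients; see [M] and its references. Here the smoothing scale itself is the deformation parameter, and we estimate the contribution of each scale without loss.

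## 2. The coefficients and a deformation identity

### Finite parts

Let $q=E-V$ be positive on $(a,b)$, with simple zeros at $a$ and $b$. Assume first that $q$ is smooth. Milne's equation
$$h^2A''+qA=A^{-3}$$
has a unique formal solution $A=q^{-1/4}Y$, where $Y=1+O(h^2)$ is a power series in $h^2$. Write
$$A^{-2}=\sum h^{2k}P_k,\qquad A^2=\sum h^{2k}R_k .$$
The equation reads $Y^{-3}-Y=h^2q^{-3/4}(q^{-1/4}Y)''$. By induction, for $k\ge1$, both $q^{-1/2}P_k$ and $q^{1/2}R_k$ are universal linear combinations of the monomials
$$q^{-k-l}q^{(m_1)}\cdots q^{(m_l)},\qquad m_i\ge1,\quad \textstyle\sum m_i=2k. \tag{2.1}$$

Let $\Phi=G(x)\,((x-a)(b-x))^{-\nu}$, where $\nu\in\frac12+\mathbb Z$ and $G\in\mathcal C^r[a,b]$ with $r>\max(0,\nu-1)$. By Taylor's formula, $\int_{a+\varepsilon}^{b-\varepsilon}\Phi$ is a combination of negative half-integer powers of $\varepsilon$, plus a constant, plus $o(1)$. The constant is Hadamard's finite part $\mathrm{fp}\!\int\Phi$. It depends continuously on $G\in\mathcal C^r$.

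For smooth data, the finite part is also the value at $z=0$ of the meromorphic continuation of $\int_a^b\Phi q^z$, whose poles lie in $\frac12+\mathbb Z$. Hence $\mathrm{fp}\!\int\Phi'=0$. For the same reason, the finite part commutes with derivatives in a parameter, even when $a$ and $b$ move. Define
$$J_k(E;V)=\frac1\pi\,\mathrm{fp}\!\int_a^bP_k,\qquad \Lambda_k(W)=\frac1{2\pi}\,\mathrm{fp}\!\int_a^bR_kW .$$
For example, $J_1=-\frac1{24\pi}\partial_E\int_a^bV''(E-V)^{-1/2}dx$.

Now let $q\in\mathcal C^s$. Then $q/((x-a)(b-x))\in\mathcal C^{s-1}$. A term of $P_k$ coming from (2.1) has $\nu=k+l-\frac12$ and $r\ge s-(2k-l+1)$. So $J_k$ is defined whenever $s>\max(1,3k-\frac12)$, and it depends only on $q|_{[a,b]}$. Mapping $[a,b]$ affinely onto $[0,1]$ and interpolating between Hölder norms gives, for such $s$:

**(C)** $J_k(E;V)$ is continuous under $C^1$ convergence of potentials that stay bounded in $\mathcal C^s$ near $[a,b]$.

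If $v(y)=\lambda^{-2}V(\lambda y)$, then
$$E_n(h;V)=\lambda^2E_n(h/\lambda^2;v),\qquad J_k(E;V)=\lambda^{2-4k}J_k(E/\lambda^2;v). \tag{2.2}$$

### The deformation identity

Let $q$ be smooth and depend smoothly on a parameter. Differentiate Milne's equation, multiply by $A$, and subtract $\dot A$ times the original equation. This gives
$$2\,(A^{-2})^{\displaystyle\cdot}=A^2\dot q+h^2(A\dot A'-A'\dot A)'.$$
Therefore
$$\dot J_k=\Lambda_k(\dot q),\qquad\text{and in particular}\quad \partial_EJ_k=\Lambda_k(1). \tag{2.3}$$

Consider the formally skew-adjoint operator
$$Lf=2qf'+q'f+\tfrac12h^2f''' .$$
We have $L(A^2)=A(A^{-3})'+3A'A^{-3}=0$. So $\sum h^{2k}\Lambda_k(Lf)=0$ as a formal series, for every $f\in C^\infty[a,b]$.

Let $\psi$ be a real $L^2$-normalized solution of $h^2\psi''+q\psi=0$ on $\mathbb R$. Put
$$\rho=\psi^2,\qquad e=h^2\psi'^2+q\rho,\qquad \langle W\rangle=\int W\rho .$$
For any $q\in C^1$ we have
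$$e'=q'\rho,\qquad \tfrac12h^2\rho''=e-2q\rho. \tag{2.4}$$
Hence $L\rho=0$, and $\langle Lf\rangle=0$ for $f\in C^3_c(\mathbb R)$.

Throughout, $d(x)=\min(|x-a|,|x-b|)$. On the two half-lines where $q<0$, both $|\psi|$ and $\rho$ are convex and decrease to $0$ as $d\to\infty$. Moreover, there
$$\rho''\ge2h^{-2}|q|\rho. \tag{2.5}$$

For $W\in C^\infty[a,b]$ define
$$\overline W=\frac{\int_a^bWq^{-1/2}}{\int_a^bq^{-1/2}},\qquad SW=\frac1{2\sqrt q}\int_a^x(W-\overline W)q^{-1/2},\qquad TW=-\tfrac12(SW)''' .$$
Substituting $a+u(x-a)$ for the integration variable shows that $SW$ is smooth at $a$. It is also smooth at $b$, because here $\int_a^x=-\int_x^b$. It solves
$$2q(SW)'+q'SW=W-\overline W. \tag{2.6}$$
Put
$$\mu_N(W)=\sum_{j<N}h^{2j}\,\overline{T^jW},\qquad f_N=\sum_{j<N}h^{2j}ST^jW .$$
Telescoping (2.6) gives
$$W-\mu_N(W)-Lf_N=h^{2N}T^NW\quad\text{on }[a,b]. \tag{2.7}$$
Applying $\sum h^{2k}\Lambda_k$ yields $\Lambda_k(W)=\sum_{j\le k}\Lambda_{k-j}(1)\,\overline{T^jW}$.

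Now let $V_t$ be a smooth family of wells, with $t\mapsto V_t-V_{t_0}$ smooth into $L^\infty$. Put $W=\dot V_t$ and $q=E_n(h;V_t)-V_t$. The Hellmann–Feynman formula says $\dot E_n=\langle W\rangle$, so $\dot q=\langle W\rangle-W$. With (2.3) we obtain, for every $N\ge1$,
$$\frac d{dt}\,\mathcal J_N(E_n(h;V_t),h;V_t)=\sum_{k<N}h^{2k}\Lambda_k(1)\,\big(\langle W\rangle-\mu_{N-k}(W)\big). \tag{2.8}$$

### Localization

For $\kappa\ge16$, let $\mathcal W_\kappa$ be the convex set of $V\in C^1$ with $V(0)=0$ and $\kappa^{-1}\le V'(x)/(2x)\le\kappa$. By the min–max principle,
$$\kappa^{-1/2}\le \frac{E_n(h;V)}{(2n+1)h}\le\kappa^{1/2}\qquad(V\in\mathcal W_\kappa). \tag{2.9}$$

Given $V$ satisfying (H) and an energy $E_+$, define $\tilde V$ by $\tilde V(0)=0$ and $\tilde V'=\chi V'+2(1-\chi)x$. Here $\chi\in C_c^\infty$, $0\le\chi\le1$, and $\chi=1$ on $\{V\le E_++4\}$. Then $\tilde V\in\mathcal W_\kappa$ for some $\kappa$. For small $h$,
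$$|E_n(h;V)-E_n(h;\tilde V)|\le \exp(-c/h)\qquad\text{if }E_n(h;V)\le E_+. \tag{2.10}$$

Indeed, by Sturm comparison each operator has $O(1/h)$ eigenvalues below $E_++1$. By (2.5), their eigenfunctions are exponentially small in $L^2(\{V\ge E_++3\})$. Multiply them by a cutoff that equals $1$ on $\{V\le E_++3\}$ and is supported in $\{V<E_++4\}$. Using the products in the min–max principle for the other operator gives (2.10).

## 3. Smooth potentials

The following is the known all-order rule. We prove it in the uniform form that we need.

**Proposition 4.** *Let $V\in\mathcal W_\kappa$ be smooth, with $V-x^2$ bounded. Then $J_k\in C^\infty[0,\infty)$. For every $N$,*
$$\mathcal J_N(E_n(h),h;V)=(n+\tfrac12)h+O(h^{2N}),$$
*uniformly for $h\le1$ and bounded $(2n+1)h$. For $V=x^2$ we have $J_0=E/2$ and $J_k=0$ for $k\ge1$.*

*Proof.* Put $W=V-x^2$ and $V_t=x^2+tW$ for $0\le t\le1$. The coordinate $z=x\sqrt{V_t(x)/x^2}$ is smooth in $(t,x)$, and $\tau=dx/dz>0$. All bounds below are uniform in $t$ and in bounded $E>0$.

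For smooth $G$,
$$\int_a^bGq^{-1/2}dx=\int_0^\pi(G\tau)\big|_{z=\sqrt E\cos\theta}\,d\theta .$$
This is a smooth even function of $\sqrt E$. By Whitney's theorem on even functions, it is smooth in $E\ge0$. By (2.1), $J_k$ is a linear combination of $E$-derivatives of such integrals. So $J_k\in C^\infty[0,\infty)$ and $\Lambda_k(1)=O(1)$.

For $V=x^2$, (2.2) gives $J_k(E)=E^{1-2k}J_k(1)$. Smoothness at $0$ forces $J_k=0$ for $k\ge1$.

Next we bound $S$. In the variable $z$, equation (2.6) for $f=SW$ becomes
$$(E-z^2)f_z-zf=\varphi,\qquad \varphi=\tfrac12\tau\,(W-\overline W).$$
For $m\ge1$, the function $w=\partial_z^{m-1}f$ therefore satisfies
$$(E-z^2)w_{zz}-(2m+1)zw_z-m^2w=\partial_z^m\varphi .$$
At a maximum of $w$ on $[-\sqrt E,\sqrt E]$, whether interior or not, the first two terms are nonpositive. Arguing likewise for $-w$, we get $\|w\|_\infty\le m^{-2}\|\partial_z^m\varphi\|_\infty$. Thus $S$ and $T$ preserve uniform bounds on all derivatives on $[a,b]$.

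Extend $f_N$ beyond $a$ and $b$ by its Taylor polynomials of degree $4N+3$, cut off to $d\le1$. Put $g=W-\mu_N(W)-Lf_N$. By (2.7), the derivatives of $g$ are $O(h^{2N})$ on $[a,b]$. Taylor's formula then gives $|g|\le C(h^{2N}+d^{4N})$ outside $[a,b]$.

Outside $[a,b]$ we have $|q|\ge d^2/\kappa$. Monotonicity and normalization give $\rho\le h^{-1/2}$ at $d=\sqrt h$. So (2.5) yields $\rho\le Ch^{-1/2}\exp(-cd/\sqrt h)$ for $d\ge\sqrt h$. Hence
$$\langle W\rangle-\mu_N(W)=\langle g\rangle=O(h^{2N})$$
for every $N$. Integrating (2.8) from $t=0$, where $E_n=(2n+1)h$, finishes the proof. ∎

**Proof of Theorem 3.** By (2.10), the conclusions of Proposition 4 hold for $V$ on every bounded energy range, for small $h$. Dirichlet bracketing on $[-1,1]$ shows that $E_n$ is bounded when $I=(n+\frac12)h$ is bounded. All estimates below are uniform for bounded $I$.

The map $J$ is a diffeomorphism of $[0,\infty)$. So the series $\sum\varepsilon^kJ_k(E)$ has a formal inverse $\sum\varepsilon^kF_k(I)$ with smooth coefficients and $F_0=J^{-1}$. By Borel's lemma, choose $\tilde F\in C^\infty([0,\infty)^2)$ with this Taylor series at $\varepsilon=0$. Extend the $J_k$ smoothly to $E<0$. Proposition 4 and the mean value theorem give
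$$r_n(h):=E_n(h)-\tilde F((n+\tfrac12)h,h^2)=O(h^\infty).$$
In particular, consecutive eigenvalues are at least $2ch$ apart, for some $c>0$.

Let $Q=-h^2\partial_x^2$, so that $0\le Q\le H$. On the circle $|z-E_n|=ch$,
$$\|Q^{1/2}(H-z)^{-1}Q^{1/2}\|\le\sup_j\frac{E_j}{|E_j-z|}\le \frac Ch .$$
So the circle lies in the resolvent set of $H+wQ$ for complex $|w|\le c'h$. The enclosed eigenvalue is holomorphic and bounded on that disc [K, VII §4]. For real $w$ it equals $E_n(h\sqrt{1+w})$. Cauchy's estimates give $r_n^{(m)}(h)=O(h^{-2m})$.

On $[h/2,h]$ we apply the interpolation inequality
$$\|r^{(m)}\|_\infty\le C\big(h^{-m}\|r\|_\infty+\|r\|_\infty^{1/2}\|r^{(2m)}\|_\infty^{1/2}\big).$$
It shows that $r_n^{(m)}(h)=O(h^\infty)$ for every $m$.

Take $\chi\in C_c^\infty(-\frac12,\frac12)$ with $\chi(0)=1$, and put
$$\Psi(I,h)=\sum_{n\ge0}\chi\big(I/h-n-\tfrac12\big)\,r_n(h).$$
At most one term is nonzero at each point. So $\Psi$ is smooth for $h>0$, and all its derivatives are $O(h^\infty)$, locally uniformly in $I\ge0$. Hence $\Psi(I,\sqrt\varepsilon)$ extends smoothly by zero to $\varepsilon=0$. The function $F(I,\varepsilon)=\tilde F(I,\varepsilon)+\Psi(I,\sqrt\varepsilon)$ has the required properties. Finally, take $G=(J\circ F-I)/\varepsilon$. ∎

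## 4. Estimates scale by scale

Fix $\sigma\in(1,2]$ and $M\ge1$. Call $q\in C^1(\mathbb R)$ *admissible* if there are $a<b$ such that
$$|a|,\ |b|,\ \frac1{b-a}\le M,\qquad \frac1M\le\frac{q(x)}{(x-a)(b-x)}\le M\ \ (x\neq a,b),\qquad \|q\|_{\mathcal C^\sigma[a,b]}\le M .$$
In this section $q$ is admissible, $0<h\le1$, $\psi$ is as in §2, and
$$\ell=h^{2/3}.$$
Constants depend only on $\sigma$, $M$ and the constants in the stated hypotheses.

**Lemma 5.**

*(a) On $[a,b]$ we have $\rho\le C(d+\ell)^{-1/2}$, $e\le C(d+\ell)^{1/2}$ and $|\rho'|\le C/h$.*

*(b) Outside $[a,b]$ we have $\rho\le C\ell^{-1/2}\exp(-cd/\ell)$.*

*(c) On $[b,b+\ell]$ we have $\rho\ge c\,\ell^{-1/2}$.*

*Proof.* Put
$$\mathcal G=(d+\ell)^{-1/2}\big(h^2\psi'^2+(d+\ell)\rho\big).$$
We claim that $\mathcal G\asymp1$ on $[a-2\ell,b+2\ell]$.

On the left half of $(a,b)$ set
$$X=eq^{-1/2}+\tfrac12h^2q'(a)q^{-3/2}\psi\psi' .$$
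By (2.4),
$$X'=-\tfrac12(q'-q'(a))q^{-3/2}(e-2q\rho)-\tfrac34h^2q'(a)q'q^{-5/2}\psi\psi' .$$
We have $|e-2q\rho|\le e$ and $2h\sqrt q\,|\psi\psi'|\le e$. So, for a large fixed $k_0\ge2$, on $d\ge k_0\ell$ we get
$$X\asymp eq^{-1/2}\asymp\mathcal G,\qquad |X'|\le C(d^{\sigma-2}+hd^{-5/2})X .$$
The last coefficient has bounded integral over that region. The right half is treated in the same way, with $q'(b)$ in place of $q'(a)$.

On $d\le k_0\ell$, the function $h^2\psi'^2+\ell\rho$ has derivative $2(\ell-q)\psi\psi'$. Its logarithmic derivative is therefore $O(1/\ell)$. Together these estimates show that $\mathcal G\asymp\omega$ on $[a-2\ell,b+2\ell]$ for some number $\omega>0$.

Outside $[a-\ell,b+\ell]$, (2.5) gives $\rho''\ge c^2\ell^{-2}\rho$. So the upper bounds for $\rho$ in (a) and (b) hold with an extra factor $\omega$. Hence $1=\int\rho\le C\omega$. Conversely,
$$\omega\le C\int_a^b(d+\ell)^{1/2}\mathcal G\le C,$$
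because $h^2\int\psi'^2=\int q\rho\le C$. This proves the claim, and with it (a) and (b).

Let $x\in[b,b+\ell]$. Convexity and monotonicity give $|\psi(x+\ell)|\le|\psi(x)|$ and $\ell|\psi'(x+\ell)|\le|\psi(x)|$. Thus $c\le\mathcal G(x+\ell)\le C\ell^{1/2}\rho(x)$, which is (c). ∎

**Lemma 6 (scales below $\ell$).** *Let $0<\delta\le\ell$ and $W=Z'$, where $\|Z^{(j)}\|_\infty\le C\delta^{1-j}$ for $0\le j\le3$. Then $|\langle W\rangle|\le Ch/\delta$.*

*Proof.* Put $r=(h/\delta)^2\ge\ell$. If $r\ge(b-a)/4$, the bound is trivial. Otherwise let $\Omega=[a+r,b-r]$. By Lemma 5, the complement of $\Omega$ contributes $O(\sqrt r)=O(h/\delta)$.

On $\Omega$, (2.4) gives
$$\rho=\frac e{2q}-\frac{h^2\rho''}{4q}.$$
There $e/q=O(d^{-1/2})$ and $(e/q)'=O(d^{-3/2})$. Integration by parts gives
$$\int_\Omega Z'\,\frac eq=O(\delta r^{-1/2})=O(\delta^2/h).$$
For the other term, integrate by parts and use $\rho'=O(1/h)$:
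$$h^2\int_\Omega\frac{W\rho''}q=-h^2\int_\Omega\frac{W'\rho'}q+O(h/r).$$
One more integration by parts gives
$$h^2\int_\Omega\frac{W'\rho'}q=O\big(h^2\delta^{-1}r^{-3/2}+h^2\delta^{-2}r^{-1/2}\big).$$
The total is $O(\delta^2/h+h/\delta)$. Finally, $\delta^2/h\le h/\delta$ because $\delta^3\le h^2$. ∎

**Lemma 7 (scales above $\ell$).** *Let $0<\delta\le1/(2M)$, and let $q$ and $W$ be smooth. Suppose that on $[a-1,b+1]$*
$$|q^{(m+1)}|+|W^{(m)}|\le C_m\delta^{-m}\qquad(m\ge0),$$
*and that $|W|\le C(1+|x|)^s$ on $\mathbb R$.*

*(a) $|\Lambda_k(W)|\le C\delta^{1/2-3k}$ for $k\ge1$. This also holds for $k=0$ if $W=Z'$ with $|Z|\le C\delta$.*

*(b) If $\ell\le C\delta$, then $|\langle W\rangle-\mu_N(W)|\le Ch^{2N}\delta^{1/2-3N}$ for every $N\ge1$. The right side of (2.8) obeys the same bound.*

*Proof.* For $0\le y\le1$ write $q(a+\delta y)=\delta y\,p(y)$, where $p(y)=\int_0^1q'(a+\delta yu)\,du$. Then $p\asymp1$, and all derivatives of $p$ are bounded. The endpoint $b$ is treated symmetrically throughout.

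(a) Use (2.1). The contribution of $[a,a+\delta]$ has the form
$$\delta^{1/2-3k}\,\mathrm{fp}\!\int_0^1y^{-3k-1/2}G(y)\,dy,$$
with $G$ bounded in $C^\infty$. On $d\ge\delta$ we have $|R_k|\le C\delta^{-2k}d^{-k-1/2}$, which has integral $O(\delta^{1/2-3k})$ if $k\ge1$. If $k=0$, integrating $Z'q^{-1/2}$ by parts over $d\ge\delta$ gives $O(\delta^{1/2})$.

(b) We first show that $f=SW$ satisfies, on $[a,b]$,
$$|f|\le C,\qquad |f^{(m)}|\le\frac{C\delta^{1-m}}{d+\delta}\quad(m\ge1). \tag{4.1}$$
The first bound follows from the definition of $S$, by integrating from the nearer endpoint. For $d\le\delta$, the others follow from
$$f(a+\delta y)=\frac1{2\sqrt{p(y)}}\int_0^1\frac{W(a+\delta yu)-\overline W}{\sqrt{u\,p(yu)}}\,du .$$
For $d\ge\delta$, differentiate (2.6) $m$ times. This expresses $qf^{(m+1)}$ through $(W-\overline W)^{(m)}$ and the products $q^{(m+1-j)}f^{(j)}$ with $j\le m$. By induction, all these terms are $O(\delta^{-m})$. This proves (4.1).

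By (4.1), $\delta^3TW$ satisfies the same derivative bounds on $[a,b]$ as $W$, so we may iterate. Put $\eta=h^2/\delta^3\le C$. On $[a,b]$ we obtain
$$|f_N^{(m)}|\le C\delta^{-m},\qquad |h^{2N}(T^NW)^{(m)}|\le C\eta^N\delta^{-m}\frac\delta{d+\delta}.$$

Extend $f_N$ by its Taylor polynomials of degree $3N+3$ at $a$ and $b$. Cut these off by a function of $d/\delta$ supported in $d\le\delta$. Put $g=W-\mu_N(W)-Lf_N$, so that $\langle g\rangle=\langle W\rangle-\mu_N(W)$. By (2.7) and Lemma 5(a),
$$\int_a^b|g|\rho\le C\eta^N\int_a^b\frac{\delta\,dx}{(d+\delta)\sqrt d}\le C\eta^N\delta^{1/2}.$$

At $a$ and $b$ we have $g^{(j)}=O(\eta^N\delta^{-j})$ for $j<3N$. On $d\le\delta$ we have $g^{(3N)}=O(\delta^{-3N})$. Outside $[a-\delta,b+\delta]$ we have $g=W-\mu_N(W)$. Hence, outside $[a,b]$,
$$|g|\le C\eta^N+C(d/\delta)^{3N}(1+d)^s .$$
By Lemma 5(b), this region contributes $O(\eta^N\ell^{1/2})$. This proves the first assertion.

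The second assertion follows because $|\Lambda_k(1)|\le C\delta^{-3k}$ for all $k\ge0$. ∎

## 5. Proof of Theorem 1

We first prove a comparison estimate at unit scale. Its linearity in $K$ is what allows us to rescale.

**Proposition 8.** *Let $s$, $N$, $\Theta_n$ be as in Theorem 1, and put $\sigma=\min(s,2)$. Let $V^\sharp$ and $V=V^\sharp+U$ belong to $\mathcal W_\kappa$. Suppose that $V^\sharp$ is smooth, $U$ is bounded, and*
$$\|(V^\sharp)^{(m)}\|_\infty\le B_m\ (m\ge2),\qquad [U]_\sigma\le B_1,\qquad [U]_s\le K,\qquad |U|\le K(1+|x|)^s .$$
*If $\frac12\le(2n+1)h\le1$ and $E\in[\kappa^{-1},\kappa]$, then*
$$\big|\mathcal J_N(E,h;V)-\mathcal J_N(E_n(h;V^\sharp),h;V^\sharp)\big|\le CKh^{(2s+1)/3}\Theta_n+C|E-E_n(h;V)|, \tag{5.1}$$
$$|J_k(E;V)-J_k(E;V^\sharp)|\le CK\qquad(k<N). \tag{5.2}$$
*The constant $C$ depends only on $s$, $\kappa$ and the $B_m$.*

*Proof.* Choose $\phi\in C_c^\infty(-1,1)$ with $\int\phi=1$ and with vanishing moments of orders $1,\dots,\lceil s\rceil$. Put
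$$U_\delta(x)=\int U(x-\delta y)\phi(y)\,dy,\qquad V_\delta=V^\sharp+U_\delta .$$
Then $\delta\partial_\delta V_\delta=Z_\delta'$, where $Z_\delta(x)=-\delta\int U(x-\delta y)\,y\phi(y)\,dy$. Taylor's formula and the moment conditions give
$$\|Z_\delta^{(j)}\|_\infty\le C_jK\delta^{s+1-j}\qquad(j\ge0). \tag{5.3}$$
They also give, with constants independent of $K$,
$$\|U_\delta-U\|_{C^1}\le C\delta^{\sigma-1},\qquad [U_\delta]_\sigma\le C,\qquad \|U_\delta^{(m)}\|_\infty\le C_m\delta^{\sigma-m}\quad(m\ge2). \tag{5.4}$$

Fix a small $\delta_0$. We join $V^\sharp$ to $V$ by the path $V^\sharp+tU_{\delta_0}$, $0\le t\le1$, followed by the path $V_\delta$, with $\delta$ decreasing from $\delta_0$ to $0$.

By (5.4) and convexity of $\mathcal W_\kappa$, every potential $\hat V$ on these paths lies within $1/(2\kappa^2)$ of $\mathcal W_\kappa$ in the $C^1$ norm. By (2.9), its $n$-th eigenvalue lies in $[\kappa^{-1},\kappa]$. For any $E$ in this interval,
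$$E-\hat V\ge\frac1{2\kappa}\quad\text{if }|x|\le\frac1{2\kappa},\qquad \frac1\kappa\le\frac{\hat V'(x)}x\le3\kappa\quad\text{if }|x|\ge\frac1{2\kappa}.$$
So $q=E-\hat V$ is admissible, with $M$ independent of $K$ and $\delta_0$. We take $\delta_0\le1/(2M)$. By (5.4), $q$ satisfies the hypothesis of Lemma 7, at scale $\delta_0$ on the first path and at scale $\delta$ on the second.

Put $\delta_1=\delta_0\ell$, and note that $h^{2N}\le h^{(2s+1)/3}=\ell^{s+1/2}$.

*Step 1: from $V^\sharp$ to $V_{\delta_0}$.* Apply (2.8) and Lemma 7(b) with $W=U_{\delta_0}/K$. Along this path, $\mathcal J_N$ evaluated at the $n$-th eigenvalue changes by $O(Kh^{2N})$.

*Step 2: from $V_{\delta_0}$ to $V_{\delta_1}$.* Apply the same results with $W=Z_\delta'/(K\delta^s)$, using (5.3). The same quantity changes by at most
$$CKh^{2N}\int_{\delta_1}^{\delta_0}\delta^{s+1/2-3N}\,\frac{d\delta}\delta\le CK\ell^{s+1/2}\,\Theta_n .$$
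Here $s+\frac12-3N\le0$, with equality exactly in the logarithmic case.

*Step 3: the eigenvalue, from $V_{\delta_1}$ to $V$.* By the Hellmann–Feynman formula, Lemma 6 and $s>1$,
$$|E_n(h;V_{\delta_1})-E_n(h;V)|\le CKh\int_0^{\delta_1}\delta^{s-1}\frac{d\delta}\delta\le CK\ell^{s+1/2}.$$
By (2.3) and Lemma 7(a), $|\partial_E\mathcal J_N(\cdot,h;V_{\delta_1})|\le C$ on $[\kappa^{-1},\kappa]$. So replacing the energy $E_n(h;V_{\delta_1})$ by $E$ costs at most $CK\ell^{s+1/2}+C|E-E_n(h;V)|$.

*Step 4: the coefficients, from $V_{\delta_1}$ to $V$.* At fixed $E$, (2.3), (5.3) and Lemma 7(a) give
$$|\delta\partial_\delta J_k(E;V_\delta)|\le CK\delta^{s+1/2-3k}\qquad(0<\delta\le\delta_0). \tag{5.5}$$
The exponent is positive for $k<N$, and $J_k(E;V_\delta)\to J_k(E;V)$ by (C). Hence
$$h^{2k}|J_k(E;V_{\delta_1})-J_k(E;V)|\le CK\ell^{s+1/2}.$$

Adding the four steps proves (5.1). For (5.2), integrate (5.5) over $(0,\delta_0]$, and use $\Lambda_k(U_{\delta_0})=O(K)$ on the first path. ∎

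**Proof of Theorem 1.** Let $\tilde V$ be as in (2.10). It has the same $J_k$ as $V$ at energies up to $E_+$.

If $s\le2$, take $V^\sharp=x^2$. If $s>2$, let $p$ be the Taylor polynomial of $V$ at $0$ of degree $\lceil s\rceil-1$. Define $V^\sharp(0)=0$ and $(V^\sharp)'=\chi p'+2(1-\chi)x$, where $0\le\chi\le1$ is a cutoff equal to $1$ near $0$, with small support.

After enlarging $\kappa$, both $\tilde V$ and $V^\sharp$ lie in $\mathcal W_\kappa$. The difference $U=\tilde V-V^\sharp$ has compactly supported derivative. It satisfies $[U]_s+[U]_\sigma<\infty$ and $|U|\le C|x|^s$.

Put $\lambda^2=(2n+1)h$. By (2.9) and (2.10), $E:=E_n(h;V)/\lambda^2$ lies in $[\kappa^{-1},\kappa]$ for small $h$. Hence $\lambda\le C$, and $\lambda\ge c$ if $E_->0$.

Rescale $\tilde V$ and $V^\sharp$ as in (2.2). This preserves $\mathcal W_\kappa$, and the new semiclassical parameter is $1/(2n+1)$. The derivatives of order at least two of the rescaled $V^\sharp$ stay bounded. For $u(y)=\lambda^{-2}U(\lambda y)$ we have
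$$[u]_\sigma\le C\lambda^{\sigma-2}\le C,\qquad [u]_s\le C\lambda^{s-2},\qquad |u|\le C\lambda^{s-2}|y|^s .$$
So Proposition 8 applies with $K=C\lambda^{s-2}$. Scale back, and use (2.10) and Proposition 4 for $V^\sharp$. We get
$$|\mathcal R_n(h)|\le C\lambda^s(2n+1)^{-(2s+1)/3}\Theta_n+C\exp(-c/h)+Ch^{2N}.$$
Now
$$\lambda^s(2n+1)^{-(2s+1)/3}=h^{s/2}(2n+1)^{-(s+2)/6}=h^{(2s+1)/3}\lambda^{-(s+2)/3}. \tag{5.6}$$
Since $\lambda\le C$, this quantity is at least $ch^{2N}$. This proves (1.1).

If $s\le\frac52$, then $N=1$ and $\mathcal D_n=\mathcal R_n$, so statements 1 and 2 follow from (1.1) and (5.6). If $s>\frac52$, then (5.2), (2.2) and Proposition 4 give
$$|J_k(E_n(h);V)|\le C(1+\lambda^{s-4k})\qquad(1\le k<N).$$
When $\lambda\ge c$, this yields statement 1. For $\frac52<s\le4$ we have $N=2$, and $\lambda^2\ge h$ gives $h^2|J_1|\le Ch^{s/2}$. This yields statement 2. ∎

## 6. Proof of Theorem 2

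Fix $\beta\in\mathcal C^s(\mathbb R)$ with the following properties:

* $\beta$ is supported in $[1,\frac74]$ and is smooth away from $1$;
* $0\le\beta(x)\le(x-1)_+^s$ and $|\beta'|\le\frac14$;
* $\beta(x)=\theta(x-1)^s$ on $[1,\frac32]$, for some $\theta>0$.

A bump just outside the turning point moves the eigenvalue but does not change any $J_k$. The next lemma measures the shift.

**Lemma 9.** *Let $0<K\le1$, $v\ge x^2+K\beta$ and $E_n(h;v)=1$. Then $1-(2n+1)h\ge cKh^{(2s+1)/3}$, where $c>0$ depends only on $\beta$.*

*Proof.* Let $\Delta=1-(2n+1)h$. Then $\Delta\ge0$, so $h\le1$. If $\Delta\ge\ell/2$, we are done.

Otherwise the eigenvalues $E_n(h;x^2+tK\beta)$, $0\le t\le1$, lie in $[1-\ell/2,1]$. So do the corresponding right turning points. By Lemma 5(c), the densities satisfy $\rho_t\ge c\ell^{-1/2}$ on $[1,1+\ell/2]$. Monotonicity of eigenvalues and the Hellmann–Feynman formula give
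$$\Delta\ge K\int_0^1\!\!\int\beta\rho_t\,dx\,dt\ge cK\ell^{s+1/2}.\qquad∎$$

**Proof of (a).** On $\{V\le1\}=[-1,1]$ we have $V=x^2$. So $J_0(1)=\frac12$ and $J_k(1)=0$ for $1\le k<N$. Apply Lemma 9 with $K=1$. ∎

**Proof of (b).** Put $\lambda_j=\sqrt{\mathcal E_j}$. Pass to a subsequence with $\lambda_1\le1$ and $\lambda_{j+1}\le\lambda_j/4$, and set
$$V(x)=x^2+\sum_i\lambda_i^s\,\beta(x/\lambda_i).$$
The bumps have disjoint supports and equal seminorms $[\,\cdot\,]_s$. So $V\in\mathcal C^s_{\rm loc}$, with bounds independent of the subsequence. Since $s\ge2$, we also have $V\in\mathcal W_{16}$. Hence $\lambda_j^2\asymp(2n_j+1)h_j$.

Rescale by $\lambda_j$ and apply Lemma 9 with $K=\lambda_j^{s-2}$. This gives
$$\tfrac12\mathcal E_j-(n_j+\tfrac12)h_j\ge c\,\omega_j,\qquad \omega_j:=\lambda_j^s(2n_j+1)^{-(2s+1)/3}.$$

On $\{V\le\mathcal E_j\}=[-\lambda_j,\lambda_j]$, only the bumps with $i>j$ are present. Their sum is bounded in $\mathcal C^s$ and is $O(\lambda_{j+1})$ in $C^1$. By (C), we can choose the subsequence inductively, with $\lambda_{j+1}$ so small that
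$$\big|J_0(\mathcal E_j;V)-\tfrac12\mathcal E_j\big|+\sum_{1\le k<N}|J_k(\mathcal E_j;V)|\le\tfrac12c\,\omega_j$$
whatever the later choices are. Since $h_j\le1$, both remainders are at least $\frac12c\,\omega_j$. Finally, $\omega_j\asymp h_j^{s/2}(n_j+1)^{-(s+2)/6}$. ∎

**Proof of (c).** Let $s=3N-\frac12$, $U(x)=\beta(2-x)$ and $V=x^2+U$. Then $x^2\le V\le\frac32x^2$. So $E_n(h;V)=1$ implies $\frac12\le(2n+1)h\le1$.

Choose a smooth nondecreasing $\zeta$ that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Put
$$y=(1-x)/\delta,\qquad U^\delta=U\,\zeta(y),\qquad V^\delta=x^2+U^\delta .$$
For small $\delta$, the potential $V^\delta$ is smooth and lies in $\mathcal W_{16}$, and
$$[U^\delta]_2+[U^\delta]_s\le C,\qquad [U^\delta]_{s+1}\le C/\delta .$$

We have $\|V-V^\ell\|_{L^1}\le C\ell^{s+1}$. Apply the Hellmann–Feynman formula on the segment from $V$ to $V^\ell$, with the bound $\rho\le C\ell^{-1/2}$ from Lemma 5. This gives
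$$|E_n(h;V^\ell)-1|\le C\ell^{s+1/2}=Ch^{2N}.$$
Now apply (5.1) to $V^\ell$, with $V^\sharp=x^2$, $E=1$, regularity $s+1$ and $K=C/\ell$. This regularity gives $N+1$ terms and no logarithm. Hence
$$\mathcal J_{N+1}(1,h;V^\ell)=(n+\tfrac12)h+O(h^{2N}). \tag{6.1}$$

It remains to compute the coefficients. For $q=1-V^\delta$ we have
$$\delta\partial_\delta q=\theta\delta^sy^{s+1}\zeta'(y)\ge0,$$
and this function is supported in $1\le y\le2$. Since $s>2$, on that set
$$q=2\delta y\,(1+O(\delta)),\qquad q'=-2+O(\delta),\qquad q^{(m)}=O(\delta^{2-m})\quad(m\ge2).$$
By (2.1), on the same set,
$$R_k=c_k\,q'^{\,2k}q^{-3k-1/2}+O(\delta^{1/2-3k}),$$
where $c_k$ is a universal constant. Evaluating $L(A^2)=0$ for $q(x)=x$ gives $c_0=1$ and
$$c_k=-\frac{(3k-\frac52)(3k-\frac32)(3k-\frac12)}{12k}\,c_{k-1}\neq0 .$$
So (2.3) yields
$$\delta\partial_\delta J_k(1;V^\delta)=\gamma_k\,\delta^{3(N-k)}(1+O(\delta)),\qquad\gamma_k\ne0 .$$
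Integrating, and using (C) for $k<N$, we obtain
$$J_k(1;V^\ell)=J_k(1;V)+O(h^{2(N-k)})\quad(k<N),\qquad J_N(1;V^\ell)=\gamma_N\log\ell+O(1).$$
Substituting in (6.1) gives
$$\mathcal R_n(h)=\tfrac23\gamma_N\,h^{2N}\log\tfrac1h+O(h^{2N}).\qquad∎$$

## References

[CdV] Y. Colin de Verdière, Bohr–Sommerfeld rules to all orders, *Ann. Henri Poincaré* 6 (2005), 925–936.

[CV] L. Charles, S. Vũ Ngọc, Spectral asymptotics via the semiclassical Birkhoff normal form, *Duke Math. J.* 143 (2008).

[D] J. L. Dunham, The Wentzel–Brillouin–Kramers method of solving the wave equation, *Phys. Rev.* 41 (1932).

[DMY] J. Dong, P. D. Miller, G. Young, Rigorous methods for Bohr–Sommerfeld quantization rules, arXiv:2505.05342.

[GD] I. M. Gelfand, L. A. Dickey, Asymptotic behaviour of the resolvent of Sturm–Liouville equations and the algebra of the Korteweg–de Vries equations, *Russian Math. Surveys* 30 (1975).

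[HR] B. Helffer, D. Robert, Puits de potentiel généralisés et asymptotique semi-classique, *Ann. Inst. H. Poincaré Phys. Théor.* 41 (1984).

[K] T. Kato, *Perturbation Theory for Linear Operators*, Springer.

[KS] K. U. Kristiansen, P. Szmolyan, A dynamical systems approach to WKB-methods: The eigenvalue problem for a single well potential, arXiv:2501.10707.

[M] S. Mikkelsen, Sharp semiclassical spectral asymptotics for Schrödinger operators with non-smooth potentials, arXiv:2309.12015.

[SD] R. J. Swenson, S. H. Danforth, Hypervirial and Hellmann–Feynman theorems applied to anharmonic oscillators, *J. Chem. Phys.* 57 (1972).

[Sj] J. Sjöstrand, Semi-excited states in nondegenerate potential wells, *Asymptotic Anal.* 6 (1992), 29–43.

[VN] S. Vũ Ngọc, WKB for semiclassical operators: How to fly over caustics (and more), arXiv:2603.25601.

[Y] D. R. Yafaev, The semiclassical limit of eigenfunctions of the Schrödinger equation and the Bohr–Sommerfeld quantization condition, revisited, arXiv:1009.1378.
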